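# Bernstein–Szegő inequalities with the classical constant in $L_p$, $0<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Bernstein–Szegő inequality for fractional derivatives of trigonometric polynomials of degree $n$ holds in $L_p$, $0<p<1$, with the classical sharp constant $n^\alpha$ whenever $\alpha\ge\lceil 2/p\rceil$. The best earlier condition, $\alpha\ge 2n-2$, depends on the degree. Our condition does not, and its growth as $p\to0$ is optimal up to a factor less than two.

The proof rests on the fact that Riesz means of order at least $\lceil 2/p\rceil-1$ are contractions of the Hardy space $H^p$. We extend the inequality to entire functions of exponential type and to directional derivatives. For $p=0$, we complete the description of the Weyl derivatives that have the classical constant.

## Basic notation

We write $\mathsf M_x$ for the mean value over $x\in[0,2\pi]$. For a $2\pi$-periodic function $f$ and $p>0$, put
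$$\|f\|_p^p=\mathsf M_x|f(x)|^p,\qquad \|f\|_0=\exp \mathsf M_x\ln|f(x)|,\qquad m_p=\mathsf M_x|\cos x|^p .$$
If $F$ belongs to the Hardy space $H^p$ of the unit disc, then $\|F\|_p$ refers to $F(e^{ix})$. The space of complex polynomials $T(x)=\sum_{|k|\le n}c_ke^{ikx}$ is denoted by $\mathcal T_n$, $n\ge1$. The symbols $\mathsf P$ and $\mathsf E$ stand for probability and expectation, $a_+=\max(a,0)$, and $\lceil a\rceil$ is the least integer not less than $a$.

## 1. Introduction

### 1.1. Bernstein–Szegő inequalities for fractional derivatives

For $\alpha>0$ and $\theta\in\mathbb R$, the Weyl–Szegő operator is
$$D^\alpha_\theta T(x)=\sum_{0<|k|\le n}|k|^\alpha e^{i\gamma\,\mathrm{sign}\,k}c_ke^{ikx},\qquad \gamma=\theta+\frac{\pi\alpha}2 .$$
Thus $D^\alpha_\theta T=T^{(\alpha)}\cos\theta-\widetilde T^{(\alpha)}\sin\theta$, where $T^{(\alpha)}$ is the Weyl derivative and $\widetilde T$ is the conjugate polynomial. The choice $\gamma=0$ gives the Riesz derivative. It is a classical problem to decide when
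$$\|D^\alpha_\theta T\|_p\le n^\alpha\|T\|_p\qquad\text{for all }T\in\mathcal T_n. \tag{1.1}$$
The polynomial $e^{inx}$ shows that no smaller constant is possible.

For $\alpha=1$, inequality (1.1) is due to Bernstein and Szegő ($p=\infty$) and to Zygmund ($p\ge1$). After the work of Lizorkin [16] and Kozko [12], it is known for all $p\ge1$, $\alpha\ge1$ and $\theta$; see the survey [9]. The proofs for $p\ge1$ use convexity.

For $0\le p<1$, Arestov [1] proved (1.1) for ordinary derivatives, that is, for $\alpha\in\mathbb N$ and $\theta=0$. For non-integer $\alpha$, $\theta=0$ and $0<p<1$, Belinskii and Liflyand [5] showed that the best constant has order $n^\alpha$ exactly when $\alpha>1/p-1$. The value of the constant has been approached through the case $p=0$, which implies all the others. Continuing [2], Arestov and Glazyrina [3] proved (1.1) for $\alpha\ge n\ln 2n$. Leont'eva [15] proved it for $\alpha\ge2n-2$, as conjectured in [3].

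For a fixed $\alpha$, these last results cover only finitely many degrees. To our knowledge, for no $p<1$ was it known whether (1.1) holds for all $n$ for any operator $D^\alpha_\theta$ other than $\pm(d/dx)^r$. Our main result answers this question.

**Theorem 1.1.** *Let $0<p<1$ and $\alpha\ge\lceil2/p\rceil$. Then (1.1) holds for all $n\in\mathbb N$ and $\theta\in\mathbb R$. Equality occurs if and only if $T(x)=ae^{inx}+be^{-inx}$.*

Let $\alpha(p)$ be the infimum of all $a>0$ such that (1.1) holds for all $\alpha\ge a$, all $\theta$ and all $n$. The next theorem determines the order of $\alpha(p)$.

**Theorem 1.2.** *For $0<p<1$, we have $1/p-1<\alpha(p)\le\lceil2/p\rceil$. Moreover, $\alpha(p)\ge 1.1/p-1$ for all sufficiently small $p$.*

The exact value of $\alpha(p)$ remains unknown. Also, Theorem 1.1 gives no information for $1\le\alpha<3$.

### 1.2. The limiting case $p=0$

In $L_0$ there is no threshold independent of $n$; see [2, 13, 14]. For the Weyl derivative, Arestov and Glazyrina [3] conjectured the following criterion.

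**Theorem 1.3.** *Let $p=0$, $\theta=0$ and $\alpha>0$. Then (1.1) holds if and only if $\alpha\in\mathbb N$ or $\alpha\ge2n-2$.*

Sufficiency is contained in [1] and [15]. We prove necessity, for which we know of no earlier proof covering all $n$.

### 1.3. Main tool: contractive Riesz means in Hardy spaces

For $F(z)=\sum_{k\ge0}a_kz^k$, let
$$R_n^\beta F(z)=\sum_{k<n}(1-k/n)^\beta a_kz^k.$$
It is classical that Cesàro and Riesz means of order $\beta>1/p-1$ are uniformly bounded in $H^p$; see [10, 18]. For larger orders the norm turns out to be one, as it is for the Fejér means in $H^1$.

**Theorem 1.4.** *Let $0<p\le1$ and $\beta\ge\lceil2/p\rceil-1$. Then $\|R_n^\beta F\|_p\le\|F\|_p$ for all $F\in H^p$ and $n\in\mathbb N$.*

As is traditional for such means (cf. [10]), we factor $F$ into functions from $H^2$. Then $R_n^\beta F$ is an average, over a simplex, of products of partial sums. An inequality of Carlen, Lieb and Loss [6], in the form given in [4], estimates this average without loss.

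### 1.4. Organization of the paper

Section 2 contains auxiliary results. In Section 3, we estimate a real trigonometric polynomial by its analytic part. Section 4 proves Theorem 1.4 and the variant of it that we need. Theorem 1.1 and its extensions are proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 2. Auxiliary results

### 2.1. Arestov's inequality

We use the following case of Arestov's theorem [1]. If $\sum_{k=0}^N\binom Nk\lambda_kz^k$ has $N$ zeros on the unit circle, then for all $p\ge0$ and all $a_k\in\mathbb C$,
$$\Big\|\sum_{k=0}^N\lambda_ka_kz^k\Big\|_p\le|\lambda_N|\,\Big\|\sum_{k=0}^Na_kz^k\Big\|_p .$$
The next lemma is a known consequence.

**Lemma 2.1.** *If $T\in\mathcal T_n$ is real and $p>0$, then $m_p\|T+iT'/n\|_p^p\le\|T\|_p^p$.*

*Proof.* Take $N=2n$ and $\lambda_k=\cos\varphi+i(k/n-1)\sin\varphi$. Then
$$\sum_k\binom Nk\lambda_kz^k=(1+z)^{N-1}(e^{-i\varphi}+e^{i\varphi}z).$$
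Hence $\|T\cos\varphi+n^{-1}T'\sin\varphi\|_p^p\le\|T\|_p^p$. Average over $\varphi$. ∎

### 2.2. Passing from one exponent to another

The device of adding an eigenfunction and integrating over its coefficient comes from [1] and [8]. We need two forms of it.

**Lemma 2.2.** *For $p>0$, $w\in\mathbb C$ and $t\in\mathbb R$,*
$$|w|^p=p^2\int_0^\infty\big(\mathsf M_\varphi\ln|w+re^{i\varphi}|-\ln r\big)r^{p-1}dr,$$
$$|t|^p=m_p\,p^2\int_0^\infty\big(\mathsf M_\varphi\ln|2t+2r\cos\varphi|-\ln r\big)r^{p-1}dr,$$
*and both integrands are non-negative.*

*Proof.* By Jensen's formula, the expressions in parentheses equal $\ln\max(1,|w|/r)$ and $\operatorname{arcosh}\max(1,|t|/r)$. Integrate by parts. In the second case, use $p\int_0^1r^{p-1}(1-r^2)^{-1/2}dr=1/m_p$. ∎

**Lemma 2.3.** *Let $0<q<p\le1$, and let $\Lambda:X\to L_p$ be a linear operator on a complex subspace $X\subset L_p$. Suppose that $\Lambda u=\lambda u$ for some $u\in X$, where $|u|\equiv1$ and $|\lambda|=1$. If $\|\Lambda f\|_q\le\|f\|_q$ on $X$, then $\|\Lambda f\|_p\le\|f\|_p$ on $X$. Equality for $f$ in $L_p$ implies equality for $f$ in $L_q$.*

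*Proof.* The function $h(w,r)=\mathsf M_\varphi|w+re^{i\varphi}|^q-r^q$ is non-negative by subharmonicity. Moreover, $h(1,r)\to1$ as $r\to0$, and $h(1,r)=O(r^{q-2})$ as $r\to\infty$. By homogeneity,
$$\int_0^\infty h(w,r)r^{p-q-1}dr=C|w|^p,\qquad 0<C<\infty.$$
Consequently,
$$C\big(\|f\|_p^p-\|\Lambda f\|_p^p\big)=\int_0^\infty\mathsf M_\varphi\Big(\|f+re^{i\varphi}u\|_q^q-\|\Lambda(f+re^{i\varphi}u)\|_q^q\Big)r^{p-q-1}dr .$$
The difference on the right is non-negative and continuous in $re^{i\varphi}$. If the integral is zero, this difference vanishes identically, in particular at $r=0$. ∎

### 2.3. A Hölder-type inequality on the simplex

The Dirichlet law with parameters $b_1,\dots,b_J>0$, $J\ge2$, has density proportional to $\prod t_j^{b_j-1}$ on the simplex $\{t_j\ge0,\ \sum t_j=1\}$.

**Lemma 2.4** (see [6] and [4, Section 3.3]). *If $(t_1,\dots,t_J)$ has a Dirichlet law and $g_j\ge0$ are step functions, then*
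$$\mathsf E\prod_jg_j(t_j)\le\prod_j\big(\mathsf E\,g_j(t_j)^2\big)^{1/2}.$$

For completeness, we give a finite-state version of the semigroup proof from these papers.

*Proof.* We may assume that $g_j>0$. On $\{k\in\mathbb Z_+^J:\sum k_j=N\}$, consider the probability measure $\pi(k)\propto\prod_j\Gamma(b_j+k_j)/k_j!$. Let $L$ be the generator of the chain that jumps from $k$ to $k-e_i+e_j$, $i\ne j$, at rate $c_{ij}=k_i(k_j+b_j)$. This chain is irreducible and reversible with respect to $\pi$.

The total rates at which $k_j$ increases and decreases depend only on $k_j$. Hence so does $u_j=e^{sL}[g_j(k_j/N)^2]$, $s\ge0$.

Put $\Phi=\prod_ju_j^{1/2}$. The jump $(i,j)$ multiplies $u_i$ and $u_j$ by positive numbers $x_{ij}$ and $y_{ij}$, and leaves the other factors unchanged. Therefore
$$\partial_s\Phi-L\Phi=\Phi\sum_{i\ne j}c_{ij}\Big(\frac{x_{ij}+y_{ij}}2-\sqrt{x_{ij}y_{ij}}\Big)\ge0 .$$
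So $\int\Phi\,d\pi$ is non-decreasing in $s$. Comparing $s=0$ with $s\to\infty$ gives the required inequality for the vector $k/N$. Finally, $\pi$ is the Dirichlet mixture of multinomial laws, so $k/N$ converges in law to $(t_1,\dots,t_J)$ as $N\to\infty$. ∎

## 3. A polynomial inequality for real parts

The following estimate goes in the direction opposite to Lemma 2.1 and has the same constant.

**Theorem 3.1.** *Let $A$ be an algebraic polynomial of degree at most $n$, and let $p>0$. Then*
$$\big\|\operatorname{Re}\big(e^{-inx}A(e^{ix})\big)\big\|_p^p\le m_p\,\|A(2^{1/n}\,\cdot)\|_p^p .$$

*Proof.* We first show that, if $A$ has no zeros on the unit circle, then
$$\mathsf M_x\ln\big|2\operatorname{Re}\big(e^{-inx}A(e^{ix})\big)\big|\le\mathsf M_x\ln|A(2^{1/n}e^{ix})|. \tag{3.1}$$

Let $B$ be the Blaschke product formed from the $N$ zeros of $A$ in the unit disc. Write $B(e^{ix})=e^{i\psi(x)}$, so that $\psi'\ge0$ and $\mathsf M_x\psi'=N$. Put
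$$A^\#(z)=z^n\overline{A(1/\bar z)},\qquad \omega=z^nBA^\#/A.$$
The function $BA^\#/A$ is analytic in the closed disc and unimodular on the circle. Hence $|\omega(z)|\le|z|^n$ in the disc. On the circle,
$$|2\operatorname{Re}(z^{-n}A)|=|A+z^nA^\#|=|A|\,|1+\overline B\omega| . \tag{3.2}$$

Fix $0<\rho<1$ and let $s(r,x)=\rho e^{-i\psi(x)}\omega(re^{ix})$ for $0\le r\le1$. Then $|s|\le\rho r^n$ and $\partial_xs=ir\,\partial_rs-i\psi's$. For the principal argument, this gives
$$\partial_x\arg(1+s)=r\,\partial_r\ln|1+s|-\psi'\operatorname{Re}\frac s{1+s}.$$
Average over $x$ and integrate against $dr/r$ over $(0,1)$. The left side disappears by periodicity. Since $\operatorname{Re}\frac s{1+s}\le\frac{|s|}{1+|s|}$ for $|s|<1$, we obtain
$$\mathsf M_x\ln|1+s(1,x)|\le N\int_0^1\frac{r^{n-1}}{1+r^n}\,dr=\frac Nn\ln2 .$$
We have $|1+\rho u|^2\ge\rho|1+u|^2$ for $|u|=1$, so we may let $\rho\to1$. By (3.2), the left side of (3.1) is at most $\ln\|A\|_0+\frac Nn\ln2$. By Jensen's formula, the right side of (3.1) is at least this number. This proves (3.1).

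Now let $A$ be arbitrary. For almost every $c=re^{i\varphi}\in\mathbb C$, inequality (3.1) applies to $A+c$, and
$$\operatorname{Re}\big(e^{-inx}(A+c)\big)=\operatorname{Re}(e^{-inx}A)+r\cos(\varphi-nx).$$
Average over $\varphi$, subtract $\ln r$, and integrate against $p^2r^{p-1}dr$. Lemma 2.2 gives the result. ∎

**Remark 3.1.** No radius smaller than $2^{1/n}$ works for all $p$. To see this, take $A=z^n$ and let $p\to0$.

## 4. Contractive multipliers in Hardy spaces

Throughout this section, $M\ge2$ is an integer and $\alpha\ge M$. Let $(t_1,\dots,t_M)$ be the first $M$ coordinates of a Dirichlet vector with parameters $(1,\dots,1,\alpha-M)$. The last parameter is omitted if $\alpha=M$. A translation and a dilation of the simplex give
$$\mathsf P(t_1>\eta_1,\dots,t_M>\eta_M)=(1-\eta_1-\dots-\eta_M)_+^{\alpha-1},\qquad\eta_j\ge0. \tag{4.1}$$
We write $t$ for a random variable with the common law of the $t_j$. Its density on $[0,1]$ is $(\alpha-1)(1-s)^{\alpha-2}$, which is non-increasing.

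### 4.1. Riesz means

For $F=\sum a_kz^k$, put $S_sF(z)=\sum_{k<ns}a_kz^k$.

**Lemma 4.1.** *Let $F=F_1\cdots F_M$, where the $F_j$ are analytic in the unit disc. Then, for $v\ge1$ and all $z\in\mathbb C$,*
$$\Big|\sum_k\Big(1-\frac{vk}n\Big)_+^{\alpha-1}a_kz^k\Big|\le\prod_{j=1}^M\big(\mathsf E|S_{t/v}F_j(z)|^2\big)^{1/2}.$$

*Proof.* Expand the product $\prod_jS_{t_j/v}F_j(z)$. The term with indices $(k_1,\dots,k_M)$ is present exactly when $t_j>vk_j/n$ for every $j$. By (4.1), the expectation of the product is the sum on the left. Apply Lemma 2.4, with $g_{M+1}=1$ if $\alpha>M$. ∎

If $p=2/M$ and $F\in H^p$, then the Riesz factorization theorem [7, Chapter 2] gives
$$F=F_1\cdots F_M,\qquad F_j\in H^2,\qquad\|F_j\|_2^2=\|F\|_p^p . \tag{4.2}$$

*Proof of Theorem 1.4.* Let $M=\lceil2/p\rceil$ and $\alpha=\beta+1$. By Lemma 2.3 with $u=1$, we may assume that $p=2/M$. Lemma 4.1 with $v=1$ and the inequality between the geometric and arithmetic means give
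$$|R_n^\beta F|^p\le\frac1M\sum_j\mathsf E|S_tF_j|^2 .$$
Integrate over the unit circle and use Bessel's inequality and (4.2). ∎

### 4.2. Riesz means with a random radius

Lemma 2.1 will introduce the factor $1-\eta/2$, where $\eta=k/n$. To cancel it, we use the multiplier
$$\tau(\eta)=\frac{(1-\eta)^\alpha}{1-\eta/2},\qquad0\le\eta<1 .$$
Below, $G_a$ is a random variable with density $s^{a-1}e^{-s}/\Gamma(a)$, and different such variables in one formula are independent. Let
$$Y=\frac{G_1}{2G_\alpha},\qquad V=1+Y,$$
with $Y$ independent of $t$. We claim that
$$\mathsf E(1-V\eta)_+^{\alpha-1}=\mathsf P(t/V>\eta)=\tau(\eta). \tag{4.3}$$
Indeed, we may take $G_\alpha=G_1'+G_{\alpha-1}$ and $t=G_1'/(G_1'+G_{\alpha-1})$, since this ratio is independent of the sum. With $\mu=\eta/(1-\eta)$, the event $t/V>\eta$ becomes $G_1'>\mu(G_{\alpha-1}+G_1/2)$. Its probability is $(1+\mu)^{1-\alpha}(1+\mu/2)^{-1}=\tau(\eta)$.

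Thus $\tau$ is an average of Riesz multipliers. For $p<1$, an average of contractions need not be a contraction. The next lemma bounds the loss by a variance.

**Lemma 4.2.** *Let $\alpha\ge3$ and $\kappa=\alpha/2$. For a step function $g:[0,1]\to\mathbb C$, put $Q(v)=\mathsf E|g(t/v)|^2$, $v\ge1$. Then*
$$\big(\mathsf E\,Q(V)^\kappa\big)^{1/\kappa}\le|\mathsf E\,g(t/V)|^2+\frac53\Big(\mathsf E|g(t)|^2-|\mathsf E\,g(t)|^2\Big).$$

*Proof.* Put
$$c=\mathsf Eg(t),\qquad \delta^2=\mathsf E|g(t)-c|^2,\qquad \ell(v)=\mathsf Eg(t/v)-c.$$
The case $Q(1)=0$ is trivial, so we normalize $Q(1)=|c|^2+\delta^2=1$.

*Step 1.* Since the density of $t$ is non-increasing, the law of $t/v$ has a density $h$ with respect to the law of $t$, and $0\le h\le v$. Hence $\mathsf E(h(t)-1)^2\le v-1$. It follows that
$$Q(v)\le v,\qquad\mathsf E|g(t/v)-c|^2\le v\delta^2,\qquad|\ell(v)|^2\le(v-1)\delta^2 .$$
Let $Z=2\operatorname{Re}(\bar c\,\ell(V))+Y\delta^2$ and $X=\min(Y,Z)$. The first two bounds give $0\le Q(V)\le1+X$. By the Cauchy–Schwarz inequality and the third bound,
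$$X^2\le Z^2\le4|\ell(V)|^2+Y^2\delta^2\le\delta^2(4Y+Y^2). \tag{4.4}$$
The inequality $y^{1/\kappa}\le1+(y-1)/\kappa$ and Taylor's formula now yield
$$\big(\mathsf EQ(V)^\kappa\big)^{1/\kappa}\le1+\mathsf EZ+(\kappa-1)I,\qquad I=\mathsf E\Big[X^2\int_0^1(1-u)(1+uX)^{\kappa-2}du\Big]. \tag{4.5}$$

*Step 2.* We show that
$$I\le\tfrac23\,\delta^2\,\mathsf E(4Y+Y^2). \tag{4.6}$$
Let first $3/2\le\kappa\le2$. Since $X\ge-1$, the inner integral in $I$ is at most $1/\kappa\le2/3$, and (4.4) applies.

Let now $m=\kappa-2>0$. For $x\ge0$, the bound $s(s+x)\le(s+x/2)^2$ gives
$$\mathsf E\Big(1+\frac x{G_{2m+1}}\Big)^m=\frac1{\Gamma(2m+1)}\int_0^\infty\big(s(s+x)\big)^me^{-s}ds\le e^{x/2}.$$
For $j=1,2$ we have $\alpha-j\ge2m+1$, and $G_a$ increases stochastically with $a$. Therefore, for $0\le u\le1$,
$$\frac{\mathsf E[Y^j(1+uY)^m]}{\mathsf EY^j}=\mathsf E\Big(1+\frac{uG_{1+j}}{2G_{\alpha-j}}\Big)^m\le\mathsf Ee^{uG_{1+j}/4}\le(1-u/4)^{-3}.$$
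Since $X\le Y$ and $\int_0^1(1-u)(1-u/4)^{-3}du=2/3$, inequality (4.6) follows from (4.4).

*Step 3.* We have
$$\mathsf EY=\frac1{2(\alpha-1)},\qquad \mathsf EY^2=\frac1{2(\alpha-1)(\alpha-2)}.$$
Hence
$$(\kappa-1)I\le\frac{4\alpha-7}{6(\alpha-1)}\,\delta^2,\qquad1+\mathsf EZ\le|c+\mathsf E\ell(V)|^2+\Big(1+\frac3{6(\alpha-1)}\Big)\delta^2 .$$
The two coefficients of $\delta^2$ add up to $5/3$, and $c+\mathsf E\ell(V)=\mathsf Eg(t/V)$. Substitution into (4.5) finishes the proof. ∎

**Theorem 4.1.** *Let $\alpha\ge M\ge3$ and $p=2/M$. For $F=\sum a_kz^k\in H^p$, put $UF(z)=\sum_{k<n}\tau(k/n)a_kz^k$. Then*
$$\|UF(2^{1/n}\,\cdot)\|_p\le\|F\|_p,$$
*with equality only for constant $F$.*

*Proof.* Factor $F$ as in (4.2). Let $z=2^{1/n}e^{ix}$ and $Q_j(v)=\mathsf E|S_{t/v}F_j(z)|^2$. By (4.3), Lemma 4.1 and Hölder's inequality,
$$|UF(z)|\le\mathsf E\prod_jQ_j(V)^{1/2}\le\prod_j\big(\mathsf EQ_j(V)^{M/2}\big)^{1/M}.$$
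Since $M/2\le\kappa=\alpha/2$, this gives
$$|UF(z)|^p\le\frac1M\sum_j\big(\mathsf EQ_j(V)^\kappa\big)^{1/\kappa}.$$

Write $F_j=\sum_kb_{jk}z^k$ and $w(\eta)=\mathsf P(t>\eta)=(1-\eta)^{\alpha-1}$. Apply Lemma 4.2 to $g(s)=S_sF_j(z)$ and average over $x$. Parseval's identity and (4.3) give
$$\|UF(2^{1/n}\,\cdot)\|_p^p\le\frac1M\sum_j\sum_{k<n}\lambda(k/n)|b_{jk}|^2,\qquad\lambda(\eta)=4^\eta\Big(\tau^2+\frac53w(1-w)\Big).$$
Here $\lambda(0)=1$. In view of (4.2), both assertions will follow once we show that $\lambda(\eta)<1$ for $0<\eta<1$.

Let $s=1-\eta$. Then $\tau=2sw/(1+s)$, so $\tau^2\le sw^2$. Also $w\le s^2$, because $\alpha\ge3$. The function $\frac53w-(\frac53-s)w^2$ increases for $w\in[0,s^2]$, since $s^2(\frac53-s)\le\frac23$. Hence
$$\lambda(\eta)\le4^\eta s^2\Big(\frac53-\frac53s^2+s^3\Big)=4^\eta(1-\eta)^2\Big(1+\frac\eta3+\frac{4\eta^2}3-\eta^3\Big).$$
The last factor is at most $1+\eta/2+\eta^2\le e^{\eta/2+\eta^2}$, because $\frac16-\frac\eta3+\eta^2>0$. Finally, $4^\eta<e^{3\eta/2}$ and $(1-\eta)^2\le e^{-2\eta-\eta^2}$. The product of the three exponential bounds is $1$. ∎

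## 5. Sharp Bernstein–Szegő inequalities

### 5.1. Trigonometric polynomials

*Proof of Theorem 1.1.* Let $M=\lceil2/p\rceil\ge3$. By Lemma 2.3, applied to $\Lambda=n^{-\alpha}D^\alpha_\theta$ and $u=e^{inx}$, it suffices to treat $p=2/M$.

Let first $T$ be real, so that $c_{-l}=\bar c_l$. Define a polynomial $F$ by
$$F(e^{ix})=e^{inx}\Big(T(x)+\frac inT'(x)\Big)=2\sum_{k=0}^{2n}\Big(1-\frac k{2n}\Big)c_{k-n}e^{ikx}.$$
Then $e^{-inx}UF(e^{ix})=2\sum_{l<0}|l/n|^\alpha c_le^{ilx}$, and therefore
$$n^{-\alpha}D^\alpha_\theta T(x)=\operatorname{Re}\big(e^{-inx}e^{-i\gamma}UF(e^{ix})\big).$$
Applying Theorem 3.1, Theorem 4.1 and Lemma 2.1 in turn, we obtain
$$\|n^{-\alpha}D^\alpha_\theta T\|_p^p\le m_p\|UF(2^{1/n}\,\cdot)\|_p^p\le m_p\|F\|_p^p\le\|T\|_p^p .$$
Equality forces $F$ to be constant, that is, $c_l=0$ for $|l|<n$.

For complex $T$, put $T_\varphi=\operatorname{Re}(e^{i\varphi}T)$. Then $D^\alpha_\theta T_\varphi=\operatorname{Re}(e^{i\varphi}D^\alpha_\theta T)$. Since $\mathsf M_\varphi|\operatorname{Re}(e^{i\varphi}w)|^p=m_p|w|^p$, averaging the inequality for $T_\varphi$ over $\varphi$ gives (1.1). Equality for $T$ implies equality for every $T_\varphi$, and so again $c_l=0$ for $|l|<n$. Conversely, for such polynomials $D^\alpha_\theta T(x)=n^\alpha T(x+\gamma/n)$. ∎

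### 5.2. Entire functions and directional derivatives

Let $0<p<1$, and let $f\in L_p(\mathbb R)$ be entire of exponential type at most $\sigma>0$. Then $f$ is bounded on $\mathbb R$, hence integrable. Its Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$ is continuous and vanishes outside $[-\sigma,\sigma]$. Set
$$D^\alpha_\theta f(x)=\frac1{2\pi}\int|\xi|^\alpha e^{i\gamma\,\mathrm{sign}\,\xi}\widehat f(\xi)e^{ix\xi}d\xi .$$

**Corollary 5.1.** *If $0<p<1$ and $\alpha\ge\lceil2/p\rceil$, then*
$$\|D^\alpha_\theta f\|_{L_p(\mathbb R)}\le\sigma^\alpha\|f\|_{L_p(\mathbb R)}, \tag{5.1}$$
*and the constant is sharp.*

For ordinary derivatives, (5.1) is due to Rahman and Schmeisser [17].

*Proof.* Let $L=2\pi n/\sigma$ and $f_L(x)=\sum_jf(x+jL)$. Almost everywhere,
$$f_L(x)=\frac1L\sum_{|k|\le n}\widehat f(\sigma k/n)e^{i\sigma kx/n},$$
and $\int_{-L/2}^{L/2}|f_L|^p\le\int_{\mathbb R}|f|^p$ because $p<1$. Apply (1.1), rescaled to the period $L$. The values $D^\alpha_\theta f_L(x)$ are Riemann sums converging to $D^\alpha_\theta f(x)$ as $n\to\infty$. Fatou's lemma gives (5.1).

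For sharpness, take $f(x)=e^{i(\sigma-\varepsilon)x}h(\varepsilon x)$, where $h\in L_p(\mathbb R)$ is a non-zero function of type $1$. Then $|D^\alpha_\theta f(x/\varepsilon)|\to\sigma^\alpha|h(x)|$ as $\varepsilon\to0$, and Fatou's lemma applies again. ∎

On the $d$-dimensional torus, let $(\partial/\partial\xi)^\alpha$, $\xi\in\mathbb R^d$, be the operator with multiplier $(i(k,\xi))^\alpha$.

**Corollary 5.2.** *Let $0<p<1$ and $\alpha\ge\lceil2/p\rceil$. If $|(k,\xi)|\le\sigma$ on the spectrum of a trigonometric polynomial $T$, then*
$$\|(\partial/\partial\xi)^\alpha T\|_{L_p(\mathbb T^d)}\le\sigma^\alpha\|T\|_{L_p(\mathbb T^d)} .$$

A Bernstein inequality for these derivatives with an unspecified constant, valid for $\alpha>1/p-1$, is given in [11, Corollary 3.2].

*Proof.* We may take $\sigma=\max|(k,\xi)|$, the maximum being over the spectrum. By continuity and homogeneity, we may also assume that $\xi\in\mathbb Z^d$. Apply Theorem 1.1 to $s\mapsto T(x+s\xi)$ and integrate the $p$-th powers over $x$. ∎

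## 6. Necessary conditions

### 6.1. The case $0<p<1$

As in [5] and [11, Section 5], we test the inequality on a well-localized kernel whose image decays slowly.

*Proof of Theorem 1.2.* The upper bound is Theorem 1.1. Suppose that (1.1) holds for some $\alpha>0$ and all $\theta$ and $n$. The proof of Corollary 5.1 then gives (5.1) for all $\theta$. Take $\sigma=1$, $N=\lceil2/p\rceil$ and
$$f(x)=\Big(\frac{\sin(x/N)}{x/N}\Big)^N,\qquad\text{so that}\qquad\int_{\mathbb R}|f|^p\le\pi N .$$

The function $g=\widehat f/2\pi$ is the density of the mean of $N$ independent variables uniformly distributed on $[-1,1]$. It is even, and $g^{1/(N-1)}$ is concave on $[-1,1]$ by the Brunn–Minkowski inequality. Hence $g(0)\ge\frac12$ and $g(\xi)\ge\frac12(1-\xi)^{N-1}$ on $[0,1]$.

Put $W(z)=\int_0^1\xi^\alpha g(\xi)e^{iz\xi}d\xi$. On the real line, $D^\alpha_\theta f=e^{i\gamma}W+e^{-i\gamma}\overline W$. By subharmonicity, $\mathsf M_\theta|D^\alpha_\theta f|^p\ge|W|^p$, and so $\int_{\mathbb R}|W|^p\le\pi N$. Being bounded in the upper half-plane, $W$ belongs to $H^p$ there. The Fejér–Riesz inequality [7, Theorem 3.13], transferred to the half-plane, gives
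$$2\int_0^\infty|W(iy)|^pdy\le\int_{\mathbb R}|W|^p\le\pi N .$$

Let $a=\alpha+1$. Using $e^{-y\xi}\ge(1-\xi)^y$ and $\Gamma'(s)/\Gamma(s)\le\ln s$, we find
$$W(iy)\ge\frac{\Gamma(a)\Gamma(N+y)}{2\Gamma(a+N+y)}\ge\frac{\Gamma(a)}{2(a+N+y)^a}.$$
Therefore $ap>1$ and
$$2^{1-p}\,\Gamma(a)^p(a+N)^{1-ap}\le\pi N(ap-1). \tag{6.1}$$
This fails when $ap-1$ is small enough, so $\alpha(p)>1/p-1$.

Next, take $ap=1.1$, multiply (6.1) by $p$, and let $p\to0$. By Stirling's formula, the left side tends to $2(1.1/e)^{1.1}(3.1)^{-0.1}>0.65$. The right side tends to $\pi/5<0.63$. Hence (6.1) fails for all small $p$, and $\alpha(p)\ge1.1/p-1$ for such $p$. ∎

### 6.2. The case $p=0$

*Proof of necessity in Theorem 1.3.* Let $0<\alpha<2n-2$ and $\alpha\notin\mathbb N$. Put $f(x)=(2\sin\frac x2)^{2n}=\sum c_ke^{ikx}$ and $g=f^{(\alpha)}$. Then $\|f\|_0=1$, the polynomial $g$ is real, and its extreme coefficients have modulus $n^\alpha$.

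Suppose that $\|g\|_0\le n^\alpha$. By Jensen's formula, $e^{inx}g(x)$, as a polynomial in $z=e^{ix}$, has all its zeros in $|z|\le1$. Since $g$ is real, they lie on $|z|=1$. Thus $g(x)=C\prod_{j=1}^{2n}\sin\frac{x-x_j}2$ with real $x_j$. Consequently $(g'/g)'<0$, that is,
$$gg''<(g')^2\qquad\text{wherever }g\ne0. \tag{6.2}$$

For $\varepsilon>0$ and $\operatorname{Re}s<0$, Euler's integral gives
$$\sum_kc_k(\varepsilon+ik)^s=\frac1{\Gamma(-s)}\int_0^\infty f(-x)e^{-\varepsilon x}x^{-1-s}dx .$$
Since $f(x)=O(x^{2n})$ at the origin, this identity extends analytically to $\operatorname{Re}s<2n$. Letting $\varepsilon\to0$, we get
$$f^{(s)}(0)=\frac{I(s)}{\Gamma(-s)},\qquad I(s)=\int_0^\infty f(x)x^{-1-s}dx>0,\qquad0<s<2n .$$
Use this for $s=\alpha,\alpha+1,\alpha+2$. The numbers $g(0)$, $g'(0)$ and $g''(0)$ are non-zero, and by the Cauchy–Schwarz inequality,
$$\frac{g(0)g''(0)}{g'(0)^2}=\frac{\alpha+2}{\alpha+1}\cdot\frac{I(\alpha)I(\alpha+2)}{I(\alpha+1)^2}>1 .$$
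This contradicts (6.2). ∎
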